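\documentclass[a4paper,11pt,fleqn]{article}

\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\g}{\mathfrak g_\theta}
\newcommand{\e}{{\rm e}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
{\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
}

\begin{document}

\par\noindent{\LARGE\bf
A short proof of the group classification\\ of a class of nonlinear wave and elliptic equations
\par}

\vspace{6mm}\par\noindent\hspace*{8mm}\parbox{140mm}{\small
We give a short self-contained proof of the group classification of the nonlinear equations
$u_{tt}=f(x,u)u_{xx}+g(x,u)$ due to Vaneeva, Bihlo and Popovych,
both modulo the equivalence group and modulo arbitrary point transformations.
A symmetry or a point transformation that does not come from the equivalence group
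moves the line spanned by~$\p_t$.
It thereby produces a symmetry of restricted shape, and one such symmetry fixes the form of the equation.
The remaining symmetries are sorted by two numerical invariants.
Neither the equivalence groupoid nor the subalgebras of the equivalence algebra
have to be classified beforehand, and a description of the groupoid comes as a by-product.
We also make the ranges of the parameters in the classification explicit.
\par}\vspace{4mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

To carry out the group classification of a class of differential equations is to determine
how the Lie symmetries of an equation depend on the arbitrary elements of the class.
The subject goes back to Lie, who already treated nonlinear Klein--Gordon equations~\cite{Lie}.
Such problems are solved either directly, by integrating the determining equations~\cite{Ovs},
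or algebraically, by listing subalgebras of the equivalence algebra~\cite{BCP,CBP}.
The algebraic method works best when every point transformation between two equations of the class
comes from the equivalence group. Classes of wave equations often lack this property.

One such class is the class~$\mathcal W$ of equations
\begin{equation}\label{eq:W}
\mathcal L_\theta\colon\quad u_{tt}=f(x,u)u_{xx}+g(x,u),\qquad
\theta=(f,g),\quad f\ne0,\quad (f_u,g_{uu})\ne(0,0),
\end{equation}
which are hyperbolic for $f>0$ and elliptic for $f<0$.
Song and Zhang~\cite{SZ} studied the symmetries that come from a finite-dimensional part of its equivalence algebra.
The classifications in~\cite{BLP,LZM} overlap with that of~$\mathcal W$,
but only in the hyperbolic equations with $f_u=0$.
The complete solution was found by Vaneeva, Bihlo and Popovych \cite[Theorem~8 and Table~1]{VBP},
and we know of no other proof.
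They first construct a generating set of the equivalence groupoid of~$\mathcal W$,
using furcate splitting, automorphisms of three-dimensional Lie algebras
and an isomorphism between the groupoids of two subclasses.
They then classify subalgebras of the infinite-dimensional equivalence algebra in dimensions one, two and three.

We prove their theorem without these steps.
Every equation in~$\mathcal W$ admits~$\p_t$.
Hence, for a symmetry~$Q$ and for a point transformation~$\Phi$ into another equation of the class, the vector fields
\[
[\p_t,Q]\qquad\mbox{and}\qquad\Phi_*^{-1}\p_{\tilde t}
\]
are again symmetries.
They are multiples of~$\p_t$ exactly when $Q$, respectively~$\Phi$, comes from the equivalence group.
Otherwise they have so simple a shape that the determining equations, taken at one value of~$t$, integrate at once.
Thus the same two lemmas give all the exceptional symmetries and all the exceptional transformations.

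The table, its numbering, the words ``regular'' and ``singular'' and the partition according to whether $f_u=0$
are taken from~\cite{VBP}.
The determining equations are also found there,
as are counterparts, for finite transformations, of the integrations in Lemmas~\ref{lem:S} and~\ref{lem:Killing}.
We derive everything that we use.
Finding point transformations from their action on symmetry algebras is Hydon's idea~\cite{Hyd}.
It was observed in~\cite{CBP} that the kernel algebra gives an ideal of the equivalence algebra,
and Lemma~\ref{lem:dt} is a converse of this for~$\mathcal W$.
For other classes where exceptional transformations force extra symmetries, see~\cite{OP}.
The link between symmetries of semilinear equations and conformal Killing fields is well known~\cite{BF,PT}.

As in~\cite{VBP}, all objects are real and smooth, and we work locally, near generic points.
Precisely, an alternative ``a property holds or fails'' is read as
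``it holds on some subdomain, to which we pass, or it holds on none''.
Only finitely many such passages occur, so the results are valid near each point of an open dense set.
Wherever powers of~$u$ appear we take $u>0$, which is achieved by $u\mapsto-u$.
Throughout, $\ve,\ve'\in\{-1,1\}$.

Sections~\ref{sec:Trans} and~\ref{sec:Det} contain the determining equations for point transformations and for Lie symmetries.
The results are stated in Section~\ref{sec:Results}.
Singular and regular extensions are found in Sections~\ref{sec:Sing} and~\ref{sec:Reg}.
Section~\ref{sec:Equiv} settles the equivalences among them,
and Section~\ref{sec:Concl} compares the outcome with~\cite{VBP}.

\section{Admissible transformations and equivalence group}\label{sec:Trans}

A point transformation between two equations of~$\mathcal W$ is called \emph{admissible}.
For functions $A$ and~$B$ of $(t,x,u)$ we put
\[
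LA:=A_{tt}-fA_{xx},\qquad \Gamma(A,B):=A_tB_t-fA_xB_x .
\]

\begin{lemma}\label{lem:Trans}
A point transformation $\Phi\colon(\tilde t,\tilde x,\tilde u)=(T,X,U)$ maps $\mathcal L_\theta$ to~$\mathcal L_{\tilde\theta}$
if and only if $T_u=X_u=U_{uu}=0$ and
\begin{equation}\label{eq:Trans}
\Gamma(T,X)=0,\qquad \Gamma(X,X)=-\Omega\tilde f,\qquad MT=MX=0,\qquad \Omega\tilde g=U_ug+MU,
\end{equation}
where $\Omega:=\Gamma(T,T)$ and $MA:=LA-2\Gamma(U_u,A)/U_u$.
\end{lemma}

\begin{proof}
Let $\Phi$ map $\mathcal L_\theta$ to~$\mathcal L_{\tilde\theta}$,
and put $C=f\,{\rm d}t^2-{\rm d}x^2$ and $C'=\Phi^*(\tilde f\,{\rm d}\tilde t^2-{\rm d}\tilde x^2)$.
At a fixed point, take a tangent plane~$\Pi$ such that $\p_u\notin\Pi$ and $\p_{\tilde u}\notin\Phi_*\Pi$.
Hessians of graphs tangent to~$\Pi$ are quadratic forms on~$\Pi$.
By the chain rule, $\Phi$ multiplies them by a nonzero number and adds a fixed form.
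The two equations prescribe the traces of these forms with respect to $C|_\Pi$ and~$C'|_\Pi$,
so $C|_\Pi$ and~$C'|_\Pi$ are proportional.
Such planes are dense, whence $C(v)C'(w)=C(w)C'(v)$ for all vectors $v$ and~$w$.
Thus $C'$ is a nonzero multiple of~$C$.
Comparing their kernels gives $T_u=X_u=0$,
and the proportionality then amounts to the first two equations in~\eqref{eq:Trans}.

Under these conditions, differentiating $\tilde u(T,X)=U$ twice gives
\begin{gather*}
\Omega(\tilde u_{\tilde t\tilde t}-\tilde f\tilde u_{\tilde x\tilde x})+\tilde u_{\tilde t}LT+\tilde u_{\tilde x}LX\\
\qquad=U_u(u_{tt}-fu_{xx})+LU+2(U_{tu}u_t-fU_{xu}u_x)+U_{uu}(u_t^2-fu_x^2).
\end{gather*}
We substitute both equations, together with $U_uu_t=\tilde u_{\tilde t}T_t+\tilde u_{\tilde x}X_t-U_t$ and its analogue for~$u_x$.
The result is an identity in $(\tilde u_{\tilde t},\tilde u_{\tilde x})$ exactly when
$U_{uu}=0$ and the rest of~\eqref{eq:Trans} holds.
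\end{proof}

The Gram determinant of $T$ and~$X$ gives $\Omega^2\tilde f=f(T_tX_x-T_xX_t)^2$.
Therefore $\Omega\ne0$, and both the sign of~$f$ and the condition $f_u=0$ are preserved.
We need the first four equations of~\eqref{eq:Trans} in two situations.

If $f_u\ne0$, then $\Gamma(T,X)=0$ splits into $T_tX_t=T_xX_x=0$, and $MT=MX=0$ determines~$U_u$:
\begin{equation}\label{eq:Trans1}
T=T(t),\ X=X(x)\quad\mbox{or}\quad T=T(x),\ X=X(t);\qquad U_u={\rm const}\cdot|T'X'|^{1/2}.
\end{equation}
If $f=\tilde f=\ve$, then the first two equations say that $(T,X)$ is conformal.
Hence $LT=LX=0$, and $MT=MX=0$ makes $U_u$ constant:
\begin{equation}\label{eq:Trans0}
(X_t,X_x)=\pm(\ve T_x,T_t),\qquad U_u={\rm const}.
\end{equation}

By Lemma~\ref{lem:Trans}, the transformations
\begin{gather}\label{eq:G}
\begin{split}
&\tilde t=c_1t+c_0,\quad \tilde x=\varphi(x),\quad \tilde u=c_2|\varphi_x|^{1/2}u+\psi(x),\qquad c_1c_2\varphi_x\ne0,\\
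&c_1^2\tilde f=\varphi_x^2f,\quad
c_1^2\tilde g=c_2|\varphi_x|^{1/2}\big(g-\tfrac12S[\varphi]uf\big)-\Big(\psi_{xx}-\frac{\varphi_{xx}}{\varphi_x}\psi_x\Big)f
\end{split}
\end{gather}
act on the whole class. Here $S[\varphi]=\varphi'''/\varphi'-\frac32(\varphi''/\varphi')^2$ is the Schwarzian derivative.
They form a pseudogroup~$G^\sim$, and we call those with $\varphi_{xx}=\psi_x=0$ \emph{affine}.
If $f_u=0$, the choice $\varphi_x=|f|^{-1/2}$ gives $f=\ve$.

\begin{lemma}\label{lem:dt}
An admissible transformation comes from~$G^\sim$ if and only if it maps $\p_t$ to a constant multiple of~$\p_{\tilde t}$.
\end{lemma}

\begin{proof}
The latter condition means that $T_t=c_1$ and $X_t=U_t=0$.
Then $X_x\ne0$, the equation $\Gamma(T,X)=0$ gives $T_x=0$, and $MX=0$ gives $U_u=c_2|X_x|^{1/2}$.
The converse is clear.
\end{proof}

\section{Determining equations for Lie symmetries}\label{sec:Det}

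Let $\g$ be the maximal Lie invariance algebra of~$\mathcal L_\theta$, and let $Q=\tau\p_t+\xi\p_x+\eta\p_u\in\g$.
Lemma~\ref{lem:Trans}, applied to the flow of~$Q$, gives $\tau_u=\xi_u=\eta_{uu}=0$.
For such fields, Lie's invariance criterion~\cite{Ovs} splits with respect to $u_{tx}$, $u_t$, $u_x$ and~$u_{xx}$ into
\begin{gather}
\xi_t=f\tau_x,\qquad L\tau=2\eta_{tu},\qquad L\xi=-2f\eta_{xu},\label{eq:D1}\\
\xi f_x+\eta f_u=2(\xi_x-\tau_t)f,\label{eq:Df}\\
\xi g_x+\eta g_u=(\eta_u-2\tau_t)g+L\eta.\label{eq:Dg}
\end{gather}
Varying~$f$, we see that the kernel algebra $\bigcap_\theta\g$ is~$\langle\p_t\rangle$.
Every usual equivalence transformation of~$\mathcal W$ preserves the kernel,
so by Lemma~\ref{lem:dt} the equivalence group of~$\mathcal W$ is exactly~$G^\sim$.

If $f_u\ne0$, then \eqref{eq:D1} is equivalent to
\begin{equation}\label{eq:Q1}
\tau=\tau(t),\qquad \xi=\xi(x),\qquad \eta=\big(\tfrac12\tau_t+\tfrac12\xi_x+c\big)u+\eta^0(t,x).
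\end{equation}
If $f=\ve$, then \eqref{eq:D1} and~\eqref{eq:Df} together are equivalent to
\begin{equation}\label{eq:Q0}
\tau_t=\xi_x,\qquad \xi_t=\ve\tau_x,\qquad \eta=cu+\eta^0(t,x).
\end{equation}
In both formulas $c$ is a constant.

We call a symmetry~$Q$ \emph{regular} if $[\p_t,Q]\in\langle\p_t\rangle$, and \emph{singular} otherwise.
By~\eqref{eq:D1}, a regular symmetry has, modulo~$\p_t$, the form
\begin{equation}\label{eq:Reg}
Q=at\p_t+\xi(x)\p_x+\big((\tfrac12\xi_x+b)u+\chi(x)\big)\p_u
\end{equation}
with constants $a$ and~$b$. Its flow therefore comes from~$G^\sim$.
The numbers $a=\tau_t$ and $b=\eta_u-\frac12\xi_x$ are unchanged by~\eqref{eq:G}
and vanish on commutators of regular symmetries.

\section{Results of the classification}\label{sec:Results}

We say that a function~$h$ with $h_u\ne0$ is of \emph{exponential type} if $h/h_u$ does not depend on~$u$,
and of \emph{power type} if $h/h_u$ is affine in~$u$ with nonzero slope.
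Two families of equations play a special role. The first is
\begin{equation}\label{eq:S}
u_{tt}=\ve u^{-4}u_{xx}+\mu(x)u^{-3}+\sigma u,\qquad \sigma\in\{0,1,-1\}.
\end{equation}
With it we associate the algebra
$\mathfrak l_\sigma:=\{\tau(t)\p_t+\frac12\tau_tu\p_u\mid\tau_{ttt}=4\sigma\tau_t\}\simeq{\rm sl}(2,\mathbb R)$.
The second is
\begin{equation}\label{eq:C}
u_{tt}=\ve u_{xx}+\rho^{-2}F(u),\qquad F''\ne0,\qquad \rho\in\{1,\ \e^x,\ x,\ \cos x,\ \sinh x,\ \cosh x\}.
\end{equation}
Here $\rho''=\lambda\rho$ with a constant~$\lambda$.
The metric $\gamma:=\rho^{-2}({\rm d}x^2-\ve\,{\rm d}t^2)$ has constant curvature $K=\rho\rho''-\rho'^2$,
equal to $0$, $0$, $-1$, $-1$, $-1$, $1$ in the order listed.
We write $\mathfrak k_\rho$ for its algebra of Killing fields, lifted with $\eta=0$. Explicitly,
\[
\mathfrak k_1=\langle\p_t,\ \p_x,\ x\p_t+\ve t\p_x\rangle,\qquad
\mathfrak k_x=\langle\p_t,\ t\p_t+x\p_x,\ (t^2+\ve x^2)\p_t+2tx\p_x\rangle,
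\]
and for $\lambda\ne0$ the algebra $\mathfrak k_\rho$ is spanned by $\p_t$
and the fields $s\rho'\p_t+s'\rho\p_x$, where $s=s(t)$ and $s''=\ve\lambda s$.

\begin{theorem}\label{thm:Main}
{\rm(i)} Every equation in~$\mathcal W$ with $\g\ne\langle\p_t\rangle$ is $G^\sim$-equivalent to an equation in Table~\ref{tab}.
For every equation in the table, $\g$ is spanned by $\p_t$ and the listed fields.

{\rm(ii)} Equations from different cases are $G^\sim$-inequivalent.

{\rm(iii)} Equations from cases with different numerals are not related by any point transformation.
Every equation from a case with a letter is mapped by a point transformation
to an equation from the case with the same numeral and the letter~{\rm a}.
\end{theorem}

\begin{table}[tp]\footnotesize\renewcommand{\arraystretch}{1.35}
\caption{Lie-symmetry extensions in the class~$\mathcal W$, numbered as in~\cite{VBP}.}\label{tab}
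\begin{center}
\begin{tabular}{|l|l|l|l|}
\hline
Case & $f$ & $g$ & Extension of $\langle\p_t\rangle$\\
\hline
1 & $\hat f(\omega)u^p$ & $\hat g(\omega)u^{p+1}$ & $-pt\p_t+2\delta\p_x+2u\p_u$\\
2 & $\hat f(u)\e^x$ & $\hat g(u)\e^x$ & $t\p_t-2\p_x$\\
3 & $\hat f(x)\e^u$ & $\hat g(x)\e^u$ & $t\p_t-2\p_u$\\
4 & $\hat f(u)$ & $\hat g(u)$ & $\p_x$\\
\hline
5a & $\ve$ & $F(u)$ & $\mathfrak k_1$\\
5b, 5c & $1$, $-1$ & $F(u)\e^{-2x}$ & $\mathfrak k_{\exp}$\\
6a & $\ve$ & $F(u)x^{-2}$ & $\mathfrak k_x$\\
6b, 6e & $1$, $-1$ & $F(u)\cos^{-2}x$ & $\mathfrak k_{\cos}$\\
6d, 6f & $1$, $-1$ & $F(u)\sinh^{-2}x$ & $\mathfrak k_{\sinh}$\\
6c, 7 & $1$, $-1$ & $F(u)\cosh^{-2}x$ & $\mathfrak k_{\cosh}$\\
8a--c & $\ve u^{-4}$ & $\mu(x)u^{-3}+\sigma u$ & $\mathfrak l_\sigma$\\
9 & $\ve\e^xu^p$ & $\nu\e^xu^{p+1}$ & $p\p_x-u\p_u$, \ $t\p_t-2\p_x$\\
10 & $\ve x^2\e^u$ & $\nu\e^u$ & $x\p_x$, \ $t\p_t-2\p_u$\\
11 & $\hat f(u)$ & $0$ & $\p_x$, \ $t\p_t+x\p_x$\\
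12 & $\ve\e^u$ & $\ve'\e^{qu}$ & $\p_x$, \ $qt\p_t+(q-1)x\p_x-2\p_u$\\
13 & $\ve u^p$ & $\ve'u^q$ & $\p_x$, \ $(1-q)t\p_t+(1+p-q)x\p_x+2u\p_u$\\
\hline
14a--c & $\ve u^{-4}$ & $\ve'u^{-3}+\sigma u$ & $\mathfrak l_\sigma$, \ $\p_x$\\
14d & $\ve u^4$ & $\ve'u$ & $\p_x$, \ $2x\p_x+u\p_u$, \ $x^2\p_x+xu\p_u$\\
15a--c & $\ve u^{-4}$ & $\nu x^{-2}u^{-3}+\sigma u$ & $\mathfrak l_\sigma$, \ $2x\p_x-u\p_u$\\
16 & $\ve u^p$ & $0$ & $\p_x$, \ $t\p_t+x\p_x$, \ $px\p_x+2u\p_u$\\
17 & $\ve\e^u$ & $0$ & $\p_x$, \ $t\p_t+x\p_x$, \ $x\p_x+2\p_u$\\
18a & $\ve$ & $\ve'u^q$ & $\mathfrak k_1$, \ $(q-1)(t\p_t+x\p_x)-2u\p_u$\\
18b, 18c & $1$, $-1$ & $\ve'u^q\e^{-2x}$ & $\mathfrak k_{\exp}$, \ $(q-1)\p_x+2u\p_u$\\
\hline
19a--c & $\ve u^{-4}$ & $\sigma u$ & $\mathfrak l_\sigma$, \ $\p_x$, \ $2x\p_x-u\p_u$\\
19d & $\ve u^4$ & $0$ & $\p_x$, \ $t\p_t+x\p_x$, \ $2x\p_x+u\p_u$, \ $x^2\p_x+xu\p_u$\\
\hline
20 & $\ve$ & $\ve'\e^u$ & $\tau\p_t+\xi\p_x-2\tau_t\p_u$, \ where $\tau_t=\xi_x$, $\xi_t=\ve\tau_x$\\
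\hline
\end{tabular}
\end{center}
In a row with two labels, the first has $f=1$ and the second has $f=-1$.
In Cases 8, 14, 15 and~19, the letters a, b, c stand for $\sigma=0,1,-1$.
In Case~1, $\omega=x-\delta\ln u$, $\delta\in\{0,1\}$ and $(p,\delta)\ne(0,0)$.
The parameters are otherwise subject only to the following restrictions.

\smallskip
\begin{tabular}{@{}ll}
1--4: & the equation is not $G^\sim$-equivalent to one from Cases 5--20 (see Remark~\ref{rem:Generic});\\
5: & $F''\ne0$, and $F$ is of neither power nor exponential type;\\
6, 7: & $F''\ne0$, and $(F'-2\ve K)/F$ is not constant, where $\ve=f$;\\
8: & $\mu$ is neither a constant nor a constant multiple of $(x-x_0)^{-2}$;\\
9, 10: & $p\ne0,-4$ and $(p-4)^2\nu\ne-\ve$ in Case~9; \ $\nu\ne-2\ve$ in Case~10;\\
11: & $\hat f$ is nonconstant and of neither power nor exponential type;\\
13: & $p\ne0$ and $(p,q)\ne(-4,-3),(-4,1),(4,1),(4,5)$;\\
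15, 16, 18: & $\nu\ne0$ in Case~15; \ $p\ne0,\pm4$ in Case~16; \ $q\ne0,1$ in Case~18.
\end{tabular}
\end{table}

On the way to part~(iii) we describe all admissible transformations.

\begin{theorem}\label{thm:Groupoid}
Up to composition on both sides with transformations from~$G^\sim$,
every admissible transformation of~$\mathcal W$ is the identity or one of the following, all of which are admissible.
\begin{enumerate}\itemsep=0ex
\item[\rm(A)]
The swap $\tilde t=x$, $\tilde x=t$, $\tilde u=u$, where $f_x=g_x=0$, $f_u\ne0$ and $(\tilde f,\tilde g)=(1/f,-g/f)$.
\item[\rm(B)]
$\tilde t=T(t)$, $\tilde x=x$, $\tilde u=|T'|^{1/2}u$ with $S[T]=2(\tilde\sigma T'^2-\sigma)$,
between equations~\eqref{eq:S} with the same $\ve$ and~$\mu$.
\item[\rm(C)]
$\tilde u=u$ and $(T,X)^*\tilde\gamma=k\gamma$ with a constant $k\ne0$,
between equations~\eqref{eq:C} with the same~$\ve$ and with $\tilde F=F/k$.
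\item[\rm(D)]
$\tilde u=u-\ln|\Omega|$ and $(X_t,X_x)=\pm(\ve T_x,T_t)$,
between equations of Case~{\rm20} with the same~$\ve$ and with $\tilde\ve'=\ve'\mathop{\rm sgn}\Omega$.
\end{enumerate}
\end{theorem}

\section{Singular Lie-symmetry extensions}\label{sec:Sing}

Let $Q$ be a singular symmetry.
Then $R=[\p_t,Q]$ is a symmetry outside~$\langle\p_t\rangle$,
and its components are the $t$-derivatives of those of~$Q$.
This differentiation removes the constant~$c$ from \eqref{eq:Q1} and~\eqref{eq:Q0}, and it removes $\xi$ from~\eqref{eq:Q1}.
Hence $R$ satisfies the hypothesis of Lemma~\ref{lem:S} if $f_u\ne0$, and that of Lemma~\ref{lem:C} if $f=\ve$.

\begin{lemma}\label{lem:S}
Let $f_u\ne0$, and let $\g$ contain a field $R=\tau(t)\p_t+(\frac12\tau_tu+\eta^0)\p_u\notin\langle\p_t\rangle$.
Then $\mathcal L_\theta$ is $G^\sim$-equivalent to an equation~\eqref{eq:S}, by an affine transformation if $f_x=g_x=0$.
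The equations~\eqref{eq:S} give exactly Cases {\rm8}, {\rm14a--c}, {\rm15} and~{\rm19a--c}.
\end{lemma}

\begin{proof}
For~$R$, equation~\eqref{eq:Df} reads $(\frac12\tau_tu+\eta^0)f_u=-2\tau_tf$.
If $\tau_t=0$, then $\eta^0=0$, which is excluded.
So we fix a value of~$t$ with $\tau_t\ne0$ and integrate, obtaining $f=\alpha(x)(u+\beta(x))^{-4}$.
A shift of~$u$ by~$\beta$, followed by~\eqref{eq:G} with $\varphi_x=|\alpha|^{-1/4}$, gives $f=\ve u^{-4}$ and keeps the shape of~$R$.

Now \eqref{eq:Df} says that every symmetry has $\eta=\frac12(\tau_t-\xi_x)u$, so $\xi_{xx}=0$ by~\eqref{eq:Q1}.
For~$R$, equation~\eqref{eq:Dg} becomes $\tau_t(ug_u+3g)=\tau_{ttt}u$.
Fixing~$t$ again, we find $g=\mu(x)u^{-3}+\sigma u$ with a constant~$\sigma$.
The scaling $(t,u)\mapsto(k^2t,ku)$ brings $\sigma$ into $\{0,1,-1\}$.
If $f_x=g_x=0$, then $\alpha$ and~$\beta$ are constant and all these transformations are affine.

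For an arbitrary symmetry of~\eqref{eq:S}, equation~\eqref{eq:Dg} splits into
\[
\tau_{ttt}=4\sigma\tau_t,\qquad \xi\mu_x+2\xi_x\mu=0 .
\]
The first equation gives~$\mathfrak l_\sigma$.
The affine solutions~$\xi$ of the second form the space
$\langle1,x\rangle$ if $\mu=0$, the space $\langle1\rangle$ if $\mu$ is a nonzero constant,
the space $\langle x-x_0\rangle$ if $\mu=\nu(x-x_0)^{-2}\ne0$, and $\{0\}$ otherwise.
A shift of~$x$ removes~$x_0$, and $(x,u)\mapsto(k^{-2}x,ku)$ scales a nonzero constant~$\mu$ to~$\pm1$.
\end{proof}

\begin{lemma}\label{lem:Killing}
Let $m=m(x)\ne0$, and let the system $\tau_t=\xi_x$, $\xi_t=\ve\tau_x$, $\xi m_x+2\xi_xm=0$ have a solution with $\xi\ne0$.
After a change $(t,x)\mapsto(kt,kx+x_0)$, the function $m$ is a constant multiple of~$\rho^{-2}$ with $\rho$ as in~\eqref{eq:C}.
The solutions $\tau\p_t+\xi\p_x$ then form~$\mathfrak k_\rho$.
\end{lemma}

\begin{proof}
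These are the Killing equations of $m({\rm d}x^2-\ve\,{\rm d}t^2)$.
The last of them means that $\xi=s(t)\rho(x)$ with $\rho=|m|^{-1/2}$.
The first two determine $\tau$ up to a constant, provided that $\xi_{tt}=\ve\xi_{xx}$.
This condition separates into $\rho''=\lambda\rho$ and $s''=\ve\lambda s$.
Up to an affine change of~$x$ and a constant factor,
the nonzero solutions of the equations $\rho''=\lambda\rho$ are the six functions in~\eqref{eq:C}.
\end{proof}

\begin{lemma}\label{lem:C}
Let $f=\ve$, and let $\g$ contain a field $R\notin\langle\p_t\rangle$ with $\eta_u=0$.
Then $\mathcal L_\theta$ is $G^\sim$-equivalent to an equation~\eqref{eq:C}.
The equations~\eqref{eq:C} give exactly Cases {\rm5--7}, {\rm18} and~{\rm20}.
\end{lemma}

\begin{proof}
By~\eqref{eq:Q0}, equation~\eqref{eq:Dg} takes the form
\begin{equation}\label{eq:Dg0}
\xi g_x+(cu+\eta^0)g_u=(c-2\xi_x)g+L\eta^0,
\end{equation}
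and $c=0$ for~$R$.
If $R$ had $\xi=0$, then $\tau$ would be constant, and $\eta^0g_u=L\eta^0$ would force $\eta^0=0$ because $g_{uu}\ne0$.
So $\xi\ne0$. We fix~$t$ and shift $u$ by a function~$\psi(x)$ with $\eta^0+\xi\psi_x=0$ at this~$t$.
Then \eqref{eq:Dg0} becomes $g_x=A(x)g+B(x)$, whence
\[
g=\alpha(x)F(u)+\beta(x),\qquad \alpha F''\ne0 .
\]

\noindent{\bf 1.} \emph{The functions $F'$, $F$ and $1$ are linearly dependent.}
Then $F'=kF+l$ with constants $k\ne0$ and~$l$.
Scaling~$u$ and shifting it by a function of~$x$, we get $g=\ve'\e^u+\beta(x)$ with a new~$\beta$.
For any symmetry, \eqref{eq:Dg0} splits with respect to $u\e^u$, $\e^u$ and~$1$ into
\[
c=0,\qquad \eta^0=-2\xi_x,\qquad \xi\beta_x+2\xi_x\beta=0,
\]
where we used $L\xi=0$. For $\beta=0$ this is Case~20.
Otherwise Lemma~\ref{lem:Killing} applies because of~$R$, and we may take $\beta=\kappa\rho^{-2}$ with a constant $\kappa\ne0$.
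Since $(\ln|\rho|)_{xx}=K\rho^{-2}$, the shift $\tilde u=u+2\ln|\rho|$ gives
\[
\tilde g=\rho^{-2}\big(\ve'\e^{\tilde u}+\kappa-2\ve K\big),\qquad \tilde\eta=-2\xi_x+2\xi\rho_x/\rho=0 .
\]
This is an equation~\eqref{eq:C} with algebra~$\mathfrak k_\rho$.
Read backwards, the computation takes any equation~\eqref{eq:C} with $F'=kF+l$ to the above form with $\kappa=2\ve K-l$.
Such an equation therefore falls under Case~20 if $l=2\ve K$, and has algebra~$\mathfrak k_\rho$ otherwise.

\medskip\noindent{\bf 2.} \emph{The functions $F'$, $F$ and $1$ are linearly independent.}
For~$R$, equation~\eqref{eq:Dg0} splits into $\eta^0=0$ and $\xi\alpha_x+2\xi_x\alpha=\xi\beta_x+2\xi_x\beta=0$.
Thus $\beta/\alpha$ is a constant, which we absorb into~$F$, and Lemma~\ref{lem:Killing} gives~\eqref{eq:C}.
For an arbitrary symmetry, \eqref{eq:Dg0} now reads
\[
(cu+\eta^0)F'+(2h-c)F=\rho^2L\eta^0,\qquad h:=\xi_x-\xi\rho_x/\rho .
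\]
Differentiating in $t$ and in~$x$ and using the independence, we see that $\eta^0=d$ and~$h$ are constants. Hence
\[
(cu+d)F'=(c-2h)F .
\]
If $h=0$, then differentiation gives $(cu+d)F''=0$, so $\eta=0$ and $Q\in\mathfrak k_\rho$.

Let $h\ne0$. The Lie derivative of~$\gamma$ along $\tau\p_t+\xi\p_x$ is $2h\gamma$.
The flow thus rescales~$\gamma$, and with it the constant curvature, which forces $K=0$.
The independence gives $c\ne0$, so an affine change of~$u$ makes $F=\ve'u^q$ with $q\ne0,1$.
For this~$F$ the last displayed equation means that $d=0$ and $(1-q)c=2h$.
A field with $h\ne0$ does exist, namely $t\p_t+x\p_x$ for $\rho=1$ and $\p_x$ for $\rho=\e^x$.
This is Case~18. For all other~$F$ the algebra is~$\mathfrak k_\rho$.
\end{proof}

\section{Regular Lie-symmetry extensions}\label{sec:Reg}

We begin with a normal form for a single regular symmetry.

\begin{lemma}\label{lem:One}
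A nonzero symmetry~\eqref{eq:Reg} with $\xi=0$ has $a\ne0$.
Up to $G^\sim$ and a constant factor, every nonzero symmetry~\eqref{eq:Reg} is the field
of Case~{\rm1} if $b\ne0$, of Case~{\rm2} or~{\rm3} if $b=0\ne a$, and of Case~{\rm4} if $a=b=0$.
The equation then has the form given in that case.
\end{lemma}

\begin{proof}
Let $\xi=0$. Then $\eta\ne0$, since otherwise \eqref{eq:Df} gives $a=0$ and $Q=0$.
If $a=0$, then \eqref{eq:Df} and the $u$-derivative of~\eqref{eq:Dg} give $f_u=g_{uu}=0$, which is excluded.

The parameters $\varphi$, $c_2$ and~$\psi$ of~\eqref{eq:G} act on~\eqref{eq:Reg} by
\[
(\xi,\chi)\mapsto\big(\varphi_x\xi,\ c_2|\varphi_x|^{1/2}\chi\big),\qquad
\chi\mapsto\chi+\xi\psi_x-(\tfrac12\xi_x+b)\psi .
\]
So a nonzero~$\xi$ can be made any nonzero constant, and $\chi$ can be removed unless $\xi=b=0$.
If $\xi=b=0$, then $\chi$ can be made any nonzero constant.
This gives the four fields.
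For each of them, \eqref{eq:Df} and~\eqref{eq:Dg} are uncoupled first-order equations
whose general solutions are the listed $f$ and~$g$.
\end{proof}

For the rest of this section, let all symmetries of~$\mathcal L_\theta$ be regular.
Then $\g=\langle\p_t\rangle+\mathfrak s$, where $\mathfrak s$ is the algebra of symmetries of the form~\eqref{eq:Reg}.
We distinguish whether the linear map $(a,b)\colon\mathfrak s\to\mathbb R^2$ is injective.

\begin{lemma}\label{lem:Aut}
The equations for which $(a,b)$ is not injective give exactly Cases {\rm4}, {\rm11--13}, {\rm14d}, {\rm16}, {\rm17} and~{\rm19d}.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:One} we may assume that $f_x=g_x=0$.
Then $f_u\ne0$, since otherwise $x\p_t+ft\p_x$ is a singular symmetry.
The swap $t\leftrightarrow x$ maps $\mathcal L_\theta$ to the equation~$\mathcal L'$ with arbitrary elements $(1/f,-g/f)$.

Suppose that $\mathcal L'$ has a singular symmetry.
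By Lemma~\ref{lem:S}, an affine transformation brings $\mathcal L'$ to the form~\eqref{eq:S} with constant~$\mu$.
Hence another one brings $\mathcal L_\theta$ to
\[
u_{tt}=\ve u^4u_{xx}-\ve\mu u-\ve\sigma u^5 .
\]
The transformation~\eqref{eq:G} with $S[\varphi]=-2\sigma$, $c_1=c_2=1$ and $\psi=0$ removes the last term and keeps the others.
After a scaling we obtain Case~14d or~19d.
These are the swaps of Cases 14a and~19a, so their algebras are known.

Otherwise every symmetry normalizes both $\langle\p_t\rangle$ and~$\langle\p_x\rangle$.
Modulo translations it equals $at\p_t+a'x\p_x+(cu+d)\p_u$ with constant $a$, $a'$, $c$ and~$d$,
and \eqref{eq:Df} and~\eqref{eq:Dg} become
\[
(cu+d)f_u=2(a'-a)f,\qquad (cu+d)g_u=(c-2a)g .
\]
A nonzero solution with $c=d=0$ exists if and only if $g=0$, and it is then a multiple of $t\p_t+x\p_x$.
If there are no other solutions, we have Case~4 for $g\ne0$ and Case~11 for $g=0$.

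In any other solution, $cu+d$ is a nonzero multiple of~$f/f_u$.
So such solutions add exactly one dimension, and we can make $cu+d$ equal to $u$ or to~$1$.
Then $f$ and~$g$ are multiples of powers of~$u$, or of exponentials, respectively.
Scalings give Cases 13 and~12 for $g\ne0$, and Cases 16 and~17 for $g=0$.
The nonzero values of~$p$ and the pairs $(p,q)$ excluded in Cases 13 and~16
are those for which $\mathcal L_\theta$ or~$\mathcal L'$ has the form~\eqref{eq:S}.
By Lemma~\ref{lem:S}, neither equation has a singular symmetry for the remaining values, nor in Cases 11, 12 and~17.
\end{proof}

\begin{lemma}\label{lem:Inj}
The equations for which $\mathfrak s\ne\{0\}$ and $(a,b)$ is injective give exactly Cases {\rm1--3}, {\rm9} and~{\rm10}.
\end{lemma}

\begin{proof}
The map $(a,b)$ vanishes on commutators, so $\mathfrak s$ is abelian and $\dim\mathfrak s\leqslant2$.
For $\dim\mathfrak s=1$, Lemma~\ref{lem:One} gives Cases 1--3.

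Let $\dim\mathfrak s=2$.
Commuting vector fields on the $x$-line are proportional, so $\mathfrak s$ contains a field $Q^1\ne0$ with $\xi=0$.
It also contains a field~$Q^2$ with $a=0$ and $b\ne0$.
By Lemma~\ref{lem:One}, $Q^2$ has $\xi\ne0$, and there are two possibilities for~$Q^1$.
\begin{itemize}\itemsep=0ex
\item
$Q^1=-pt\p_t+2u\p_u$ with $p\ne0$. Then $[Q^1,Q^2]=0$ means that $\chi=0$.
Transformations with $\psi=0$ preserve~$Q^1$ and bring a multiple of~$Q^2$ to $p\p_x-u\p_u$.
\item
$Q^1=t\p_t-2\p_u$. Then $[Q^1,Q^2]=0$ means that $\xi_x=-2b$.
Shifts of~$x$, and shifts of~$u$ by functions of~$x$, preserve~$Q^1$ and bring a multiple of~$Q^2$ to~$x\p_x$.
\end{itemize}
Solving \eqref{eq:Df} and~\eqref{eq:Dg} for both fields and scaling~$t$,
we obtain the equations of Cases 9 and~10, with arbitrary~$\nu$.

It remains to see when these equations have further symmetries.
By Lemma~\ref{lem:S}, singular ones occur only in Case~9 with $p=-4$,
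and they do occur there because $Q^1$ has the shape of~$R$.
Further regular ones exist if and only if there is a nonzero one with $a=b=0$.
For such a field, \eqref{eq:Df} and~\eqref{eq:Dg} reduce to
\begin{gather*}
\mbox{Case 9:}\qquad \chi=0,\quad (4-p)\xi_x=2\xi,\quad 4\nu\xi_x=-\ve\xi_{xxx},\\
\mbox{Case 10:}\qquad \xi_x=0,\quad \chi=-2\xi/x,\quad \nu\chi=-\ve x^2\chi_{xx}.
\end{gather*}
These systems have nonzero solutions exactly when $(p-4)^2\nu=-\ve$ and $\nu=-2\ve$, respectively.
\end{proof}

Lemmas \ref{lem:S}, \ref{lem:C}, \ref{lem:Aut} and~\ref{lem:Inj} prove part~(i) of Theorem~\ref{thm:Main}.
In particular, they show that $\dim\g\geqslant3$ exactly for the equations equivalent to those of Cases 5--20,
which accounts for the restriction on Cases 1--4.

\begin{remark}\label{rem:Generic}
This restriction holds for general $\hat f$ and~$\hat g$,
except in Case~1 with $(p,\delta)=(-4,0)$, where Lemma~\ref{lem:S} always applies.
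Indeed, in Cases 5--20 either $f_u=0$ or one of $f/f_u$ and $g/f$ is affine in~$u$.
This $G^\sim$-invariant property fails for general $\hat f$ and~$\hat g$ in Case~1 with $\delta=1$ and in Cases 2 and~4.
In Case~1 with $\delta=0$ and $p\ne-4$, and in Case~3, all symmetries are regular,
and an additional one can be taken with $a=0$ and $\xi\ne0$.
For a fixed nonconstant~$\hat f$, equation~\eqref{eq:Df} confines such fields to a finite-dimensional space.
For each of them, \eqref{eq:Dg} is a first-order ordinary differential equation for~$\hat g$.
So the exceptional~$\hat g$ depend on finitely many constants.
\end{remark}

\section{Equivalences between the classification cases}\label{sec:Equiv}

\begin{proof}[Proof of Theorem~\ref{thm:Main}\,{\rm(ii)}]
The group $G^\sim$ preserves the line $\langle\p_t\rangle$, the isomorphism class of~$\g$,
the sign and type of~$f$, and the condition $f_u=0$.
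For regular symmetries it also preserves $a$, $b$ and the condition $\xi=0$.
Hence the four groups of cases in Lemmas \ref{lem:S}, \ref{lem:C}, \ref{lem:Aut} and~\ref{lem:Inj} are mutually inequivalent.

In Lemma~\ref{lem:S}, the relation $({\rm ad}\,\p_t)^3=4\sigma\,{\rm ad}\,\p_t$ determines the sign of~$\sigma$.
The numerals differ in $\dim\g$, except for 14 and~15, where $b$ is respectively zero and nonzero on the centre of~$\g$.

In Lemma~\ref{lem:C}, the dimension separates Cases 18 and~20 from each other and from Cases 5--7.
Outside Case~20, the $x$-components of the fields in $[\p_t,\g]$ have the form $s(t)\rho(x)$ and do not all vanish.
Transformations~\eqref{eq:G} that preserve $f=\ve$ are affine in~$x$,
so $\rho$ is determined up to such a change and a constant factor.
The six functions~$\rho$ have different pairs of signs of $\lambda$ and~$K$, and are therefore inequivalent.

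In Lemma~\ref{lem:Aut}, the cases differ in $\dim\g$, in the solvability of~$\g$ or in the type of~$f$.
In Lemma~\ref{lem:Inj}, Cases 1--3 differ in the vanishing of $b$ or~$\xi$,
while Cases 9 and~10 have a larger algebra and differ in the type of~$f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Groupoid}]
Transformations (A)--(D) satisfy~\eqref{eq:Trans}.
For~(B) one uses $MU=\frac12S[T]U$.
For~(C), the map $(T,X)$ is conformal with $\Omega=k\tilde\rho^2/\rho^2$.
For~(D), the factorization $\Omega=(T_t+\sqrt\ve\,T_x)(T_t-\sqrt\ve\,T_x)$ into functions of one characteristic variable each
gives $L\ln|\Omega|=0$.

Now let $\Phi$ be an admissible transformation that does not come from~$G^\sim$.
By Lemma~\ref{lem:dt},
\[
P:=\Phi_*^{-1}\p_{\tilde t}\in\g\setminus\langle\p_t\rangle .
\]
This field is determined by $PT=1$ and $PX=PU=0$.
Suppose that another admissible transformation~$\Psi$ of~$\mathcal L_\theta$ maps $P$ to a constant multiple of~$\p_{\tilde t}$.
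Then $\Phi\circ\Psi^{-1}$ comes from~$G^\sim$, by the same lemma.

\medskip\noindent{\bf 1.} \emph{$f_u\ne0$ and $T=T(x)$.}
By~\eqref{eq:Trans1}, $P=\xi(x)\p_x+(\frac12\xi_xu+\eta^0)\p_u$ with $\xi=1/T'$.
The $t$-derivative of~\eqref{eq:Df} gives $\eta^0_t=0$, so $P$ is regular with $a=b=0$.
By Lemma~\ref{lem:One} we may assume that $P=\p_x$ and $f_x=g_x=0$. We take the swap~(A) for~$\Psi$.

\medskip\noindent{\bf 2.} \emph{$f_u\ne0$ and $T=T(t)$.}
By~\eqref{eq:Trans1}, $P=\tau(t)\p_t+(\frac12\tau_tu+\eta^0)\p_u$ with $\tau=1/T'$.
By Lemma~\ref{lem:S} we may assume that $\mathcal L_\theta$ has the form~\eqref{eq:S} and $P\in\mathfrak l_\sigma$.
Let $\Psi$ be the map $(t,x,u)\mapsto(T,x,|T'|^{1/2}u)$, where $T'=1/\tau$. It sends $P$ to~$\p_{\tilde t}$.
The quantity
\[
\tilde\sigma:=\big(\sigma+\tfrac12S[T]\big)T'^{-2}=\sigma\tau^2-\tfrac12\tau\tau_{tt}+\tfrac14\tau_t^2
\]
is constant because $\tau_{ttt}=4\sigma\tau_t$, and rescaling~$T$ brings it into $\{0,1,-1\}$.
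So $\Psi$ is of type~(B).

\medskip\noindent{\bf 3.} \emph{$f_u=0$.}
We make $f=\tilde f=\ve$. By~\eqref{eq:Trans0}, $U_u$ is constant, so $P$ has $\eta_u=0$.
Lemma~\ref{lem:C} applies to the source equation and, through~$\Phi^{-1}$, to the target one.
We may thus take both from Cases 5--7, 18 and~20. By dimension, both or neither belong to Case~20.

If both do, the last equation in~\eqref{eq:Trans} reads $\Omega\tilde\ve'\e^U=U_u\ve'\e^u+LU$, where $LU$ does not depend on~$u$.
This forces $U_u=1$ and $\Omega\tilde\ve'\e^{U-u}=\ve'$, which is~(D).

If neither does, the symmetries with $\eta_u=0$ form $\mathfrak k_\rho$ and~$\mathfrak k_{\tilde\rho}$.
As $U_u$ is constant, $\Phi$ maps the first algebra to the second, and so $\mathfrak k_\rho$ annihilates~$U$.
The fields of~$\mathfrak k_\rho$ span $\p_t$ and~$\p_x$ at each point, so $U$ depends on~$u$ alone.
An affine change of~$\tilde u$ makes $U=u$.
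Then \eqref{eq:Trans} gives $\Omega\tilde\rho^{-2}\tilde F(u)=\rho^{-2}F(u)$.
Hence $k:=\Omega\rho^2/\tilde\rho^2$ is constant, which is~(C).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}\,{\rm(iii)}]
By part~(ii) and Theorem~\ref{thm:Groupoid}, the first claim follows once (A)--(D) are shown to preserve the numeral.
An equation with $f_x=g_x=0$ and $f_u\ne0$ falls under one of the numerals 4, 11--14, 16, 17 and~19,
by Lemmas \ref{lem:S} and~\ref{lem:Aut}.
These are told apart by $\dim\g$, the solvability of~$\g$ and the type of~$f$, all of which (A) preserves.
Transformations~(B) preserve~$\mu$.
Transformations~(C) preserve $\dim\g$ and~$\ve$ and replace $K$ by~$K/k$, where $k>0$ if $\ve=-1$.
This separates the numerals 5, 6, 7, 18 and~20.
Transformations~(D) stay within Case~20.

For the second claim, (A) maps Cases 14d and~19d to Cases 14a and~19a.
Transformations~(B) with $T=\frac12\e^{2t}$ and $T=\tan t$ reduce $\sigma=1$ and $\sigma=-1$ to $\sigma=0$.
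Finally, we use the classical theorem that two pseudo-Riemannian surfaces
with the same signature and the same constant curvature are locally isometric \cite[Chapter~8]{ON}.
It supplies transformations~(C) with $k=1$ from Cases 5b,~c, 18b,~c and 6b, 6d--f to Cases 5a, 18a and~6a.
In Case~6c the metric $-\gamma$ is Lorentzian of curvature~$-1$, so we reach Case~6a with $k=-1$.
\end{proof}

\section{Conclusion and discussion}\label{sec:Concl}

We have obtained the classification of~\cite{VBP}, under both equivalences, in the reverse order:
symmetries first and admissible transformations afterwards.
The gain is that $\Phi$ is replaced by the field $\Phi_*^{-1}\p_{\tilde t}$,
which obeys the same linear equations as $[\p_t,Q]$.
The invariants $a$ and~$b$, together with the swap, take the place of the classification of subalgebras.
Beyond Lie's criterion, the only outside theorem used is the one on surfaces of constant curvature.
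It serves only for the existence statement in part~(iii), for which explicit maps are listed in~\cite{VBP}.

Table~\ref{tab} has the same cases as \cite[Table~1]{VBP}, with the sign in Case~6c absorbed into~$F$.
The two differ in how the parameters are restricted.
The note under the original table requires $p\ne0$ and $\nu\ne0$ throughout.
Lemmas \ref{lem:One} and~\ref{lem:Inj} show that $p=0$ must be allowed in Case~1 with $\delta=1$,
and that $\nu=0$ must be allowed in Cases 9 and~10.
These values do appear in the derivation in \cite[Section~9]{VBP}.
The exclusions in Cases 5--11 and~13 spell out what is left there to a general maximality requirement.

Theorem~\ref{thm:Groupoid} is a geometric form of the description of the equivalence groupoid in \cite[Theorem~9]{VBP},
where explicit generators are chosen among the maps (A)--(D).
We have not examined the minimality or self-consistency of that generating set, since the classification needs neither.

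The same approach should apply to other classes
whose equivalence transformations are characterized, as in Lemma~\ref{lem:dt}, by preserving the kernel algebra.

\end{document}
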